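\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\rU}{\mathrm U}
\newcommand{\un}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

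\begin{document}

\title[Quantum groups with the degrees of $\SU(n)$]{Classification of non-Kac compact quantum groups with the representation degrees of $\SU(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the non-Kac compact quantum groups that have, in every dimension, as many irreducible representations as $\SU(n)$. Nothing is assumed about tensor products. For odd $n$ and for $n=2$ one gets only the deformations of $\SU(n)$ that Neshveyev and Yamashita obtained by prescribing the fusion rules. For even $n\ge4$ there is exactly one more family, with noncommutative fusion rules. Along the way we show that, Kac or not, these dimensions allow at most two fusion rings.
\end{abstract}

\maketitle

\section{Introduction}

Woronowicz's paper on the Tannaka--Krein duality~\cite{Wor} ends with a question: which compact quantum groups have the representation theory of $\SU(n)$? This is usually understood as prescribing both the fusion rules and the dimensions of the representations, and the solutions are said to be of $\SU(n)$-type. After work in low rank, notably by Ohn~\cite{Ohn}, the non-Kac solutions were found for all $n$ by Neshveyev and Yamashita~\cite{NY1}; see also the survey~\cite{NY3}. They are the twists of $\SU_q(n)$ by certain cochains on the weight lattice. The proof starts from the Kazhdan--Wenzl theorem~\cite{KW}, and so it needs the fusion rules from the outset.

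The assumption on the dimensions cannot be omitted from this result, as the free orthogonal quantum groups show~\cite{Ban}. Here we remove the assumption on the fusion rules. We say that $G$ \emph{has the degrees of $\SU(n)$} if, for every $d$, it has the same number of irreducible representations of dimension $d$ as $\SU(n)$. Equivalently, $\C[G]\cong\C[\SU(n)]$ as coalgebras. For semisimple Lie groups, the information contained in the degrees was studied by Larsen~\cite{Lar}. For quantum groups the case $n=2$ is elementary, cf.~\cite{NR}, and we know of no earlier results for $n\ge3$.

Our main result, Theorem~\ref{thm:main}, lists the non-Kac compact quantum groups with the degrees of $\SU(n)$ up to isomorphism. For odd $n$ the list of~\cite{NY1} is already complete. For even $n\ge4$ one has to add a family in which both $n$-dimensional irreducible representations are self-conjugate. Part of this family is accounted for by half-liberation~\cite{BDV} and graded twisting~\cite{BNY}. When $4$ divides $n$, it also has members for which the two representations have opposite Frobenius--Schur indicators. In the Kac case we determine the fusion rules, see Theorem~\ref{thm:fusion}, but we do not list the quantum groups.

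\smallskip

The proof has three parts:
\begin{enumerate}
\item[--] decomposing the product of two $n$-dimensional representations;
\item[--] showing that this decomposition gives a solution of the braid relation, hence a tensor functor defined on $\Rep\rU_q(n)$;
\item[--] showing that this functor preserves irreducibility.
\end{enumerate}

The first part is arithmetic. For the other two we distinguish whether or not the $n$-dimensional representations are of Kac type. Both cases have to be considered even for non-Kac $G$, since we do not know in advance that these representations generate $\Rep G$.

If they are not of Kac type, we use a general inequality proved in Section~\ref{sec:ineq}. It says that one of the two summands of the product has dimension at most $n(n-1)/2$, and that equality forces the standard multiparameter $R$-matrix. If they are of Kac type, the braid relation is obtained in the appendix from congruences between degrees. In Section~\ref{sec:jordan} we then show that the functor is either full on $\Rep\PU(n)$ or factors there through a finite group. The finite groups that can occur were found by Guralnick and Tiep~\cite{GT}, and none of them is compatible with the degrees. This last step depends on the classification of finite simple groups.

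\section{Preliminaries}

\subsection{Compact quantum groups}

We follow~\cite{NT}. Representations are finite dimensional and unitary, and a \emph{degree} is the dimension of an irreducible representation. We write $uv$ for the tensor product and $u+v$ for the direct sum, and put $\ip uv=\dim\Hom(u,v)$ and $\|u\|^2=\ip uu$. Frobenius reciprocity, $\ip{uv}{w}=\ip{u}{w\bar v}=\ip{v}{\bar uw}$, is used without mention.

The Woronowicz character defines positive operators $\rho_u$, which are multiplicative in $u$ and commute with intertwiners. The quantum dimension is $d(u)=\Tr\rho_u=\Tr\rho_u^{-1}$. We say that $u$ is of Kac type if $\rho_u=1$. The standard solution of the conjugate equations is
$$
\kappa_u=\sum_i\bar e_i\otimes\rho_u^{-1/2}e_i,\qquad \bar\kappa_u=\sum_i\rho_u^{1/2}e_i\otimes\bar e_i .
$$
It defines the categorical trace $\Tr_q$, the partial traces, and the rotation
$$
\FF\colon\End(uv)\to\Hom(\bar uu,v\bar v),\qquad
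\FF(T)=(\kappa_u^*\otimes\iota\otimes\iota)(\iota\otimes T\otimes\iota)(\iota\otimes\iota\otimes\bar\kappa_v).
$$
The map $\FF$ is unitary for the scalar products given by $\Tr_q$.

\subsection{Deformations of $\SU(n)$}\label{ssec:def}

It is convenient to take $q\ge1$ rather than $q\le1$. Let $\omega=(\omega_{ij})_{i,j=1}^n$ satisfy $\omega_{ij}\in\T$, $\omega_{ii}=1$ and $\omega_{ji}=\bar\omega_{ij}$. The multiparameter $R$-matrix is
$$
R_{q,\omega}(e_i\otimes e_j)=\begin{cases}
\omega_{ij}\,e_j\otimes e_i+(q-q^{-1})\,e_i\otimes e_j,& i<j,\\
q\,e_i\otimes e_i,& i=j,\\
\omega_{ij}\,e_j\otimes e_i,& i>j.\end{cases}
$$
Up to a scalar, there is a unique vector in $(\C^n)^{\otimes n}$ on which $R_{q,\omega}$ acts as $-q^{-1}$ in every pair of adjacent legs, namely
$$
\nu=\sum_{\sigma\in S_n}\Big(\prod_{k<l,\ \sigma(k)>\sigma(l)}(-q\,\omega_{\sigma(l)\sigma(k)})\Big)e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(n)}.
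$$
The operator $(\iota\otimes\nu^*)(\nu\otimes\iota)$ is a nonzero multiple of $\diag\big(\prod_j\omega_{ji}\big)_i$. We call $\omega$ \emph{admissible} if this operator is scalar.

For $q>1$ and admissible $\omega$, let $\SU_{q,\omega}(n)$ be the universal compact quantum group with a representation $w$ on $\C^n$ such that $R_{q,\omega}\in\End(ww)$ and $\nu$ is invariant. These are the quantum groups $\SU^{\tau,\omega'}_{1/q}(n)$ of~\cite[Section~5]{NY1}. Up to conventions, the parameters are related by $\omega_{ij}=\omega_{ij}'^{\,2}\tau_i\cdots\tau_{j-1}$ for $i<j$, and every admissible matrix has this form. By~\cite[Theorem~5.2]{NY1} they are exactly the non-Kac compact quantum groups of $\SU(n)$-type.

Let $V$ be the defining representation of $\rU_q(n)$. We need the following standard universal property.

\begin{lemma}\label{lem:skein}
Let $q\ge1$. Let $\mathbf u$ be an object of a C$^*$-tensor category, possibly with nonsimple unit, with a solution of the conjugate equations for which both loops equal $[n]_q$. Assume that $R=R^*\in\End(\mathbf u\mathbf u)$ satisfies the braid relation, that its partial traces equal $q^n$, and that
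$$
(R-q)(R+q^{-1})=0,\qquad \FF(R)^{-1}=\FF(R^{-1})^*.
$$
Then there is a unitary tensor functor on $\Rep\rU_q(n)$ that sends $V$, its standard solution and its braiding to the given data.
\end{lemma}

\begin{proof}
These are the defining relations of the oriented skein category, see~\cite{Tur}, \cite[Theorem~1.1]{Bru} and, for $q=1$, \cite[Theorem~1.1]{BCNR}. So both $\mathbf u$ and $V$ define $*$-functors on that category, and the second one is full. Closed diagrams have the same values under both functors. If the second one kills a morphism $f$, then $\Tr_q(f^*f)=0$, so the first one kills $f$ as well.
\end{proof}

\subsection{Yetter--Drinfeld algebras}\label{ssec:YD}

Let $H$ be a compact group and $E$ a unitary tensor functor from $\Rep H$ to a rigid C$^*$-tensor category with simple unit. By~\cite[Theorem~2.1]{NY2}, the space
$$
\B=\bigoplus_{W\in\Irr H}\bar W\otimes\Hom(\un,E(W))
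$$
is the algebra of $H$-finite elements of a C$^*$-algebra with an ergodic action of $H$. Thus $E$ is full if and only if $\B=\C$. The invariant state $\tau$ is a trace~\cite{HLS}.

The algebra $\B$ is also a $\C[H]$-module, equivariantly for the conjugation action on $\C[H]$. A matrix coefficient $w_{kl}$ of $W$ sends $\bar\xi\otimes T$ to the element represented by $\overline{e_k\otimes\xi\otimes\bar e_l}\otimes(\iota\otimes T\otimes\iota)E(\bar\kappa_W)$. We have
\begin{equation}\label{eq:YD}
w_{kl}\rhd(ab)=\sum_m(w_{km}\rhd a)(w_{ml}\rhd b),\qquad w_{kl}\rhd a^*=(w_{lk}\rhd a)^*.
\end{equation}
If the coaction sends elements $b_k$ to $\sum_lw_{kl}\otimes b_l$, then braided commutativity says that
\begin{equation}\label{eq:bc}
b_ka=\sum_l(w_{kl}\rhd a)b_l\qquad(a\in\B).
\end{equation}
Finally, if $\B$ contains $\C[H/H_1]$ as an invariant subalgebra on which $\C[H]$ acts by the counit, then $E$ factors through $\Rep H_1$.

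\subsection{Finite groups with irreducible adjoint representation}

The next result is~\cite[Theorem~1.5]{GT}, in the form given in~\cite{BNRT}, where $n=3,4$ are also covered.

\begin{theorem}\label{thm:GT}
Let $n\ge3$, and let $H\subset\PU(n)$ be a finite group acting irreducibly on $\sln$. Then one of the following holds.
\begin{itemize}
\item[(i)] $n=p^k$ is a prime power, $H$ has a normal subgroup $P\cong\mathbb F_p^{2k}$ which is the image of an irreducible extraspecial group, and $H/P\subset\mathrm{Sp}_{2k}(p)$.
\item[(ii)] $L\subset H\subset\operatorname{Aut}L$ for a simple group $L$ in the table below.
\end{itemize}
\end{theorem}
$$\begin{array}{c|l||c|l}
n& L\ \ [\text{a degree of }L]& n& L\ \ [\text{a degree of }L]\\ \hline
3&\mathrm{PSL}_2(7)\ [7],\ \ A_6\ [5]&18&J_3\ [85]\\
4&A_7\ [14],\ \ \mathrm{PSp}_4(3)\ [5]&26&{}^2F_4(2)'\ [27]\\
6&A_7\ [14],\ \ \mathrm{PSL}_3(4)\ [45],\ \ \mathrm{PSU}_4(3)\ [90]&28&\mathrm{Ru}\ [3654]\\
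8&\mathrm{PSL}_3(4)\ [45]&45&M_{23}\ [22],\ \ M_{24}\ [23]\\
10&M_{12}\ [11],\ \ M_{22}\ [21]&342&\mathrm{O'N}\ [10944]\\
12&\mathrm{Suz}\ [1001]&1333&J_4\ [299367]\\
14&\mathrm{Sz}(8)\ [35]&\frac{3^k\pm1}2,\ k\ge3&\mathrm{PSp}_{2k}(3)\ [n(n\mp2)]\\
&&\frac{2^k-(-1)^k}3,\ k\ge4&\mathrm{PSU}_k(2)\ [n+(-1)^k]
\end{array}
$$
The numbers in brackets are taken from~\cite{Atl}, except for the two series. For $\mathrm{PSU}_k(2)$ the number is the dimension of a Weil representation. For $\mathrm{PSp}_{2k}(3)$ it is the dimension of the adjoint of the Weil representation of dimension $n\mp1$. By the lists in Section~\ref{ssec:degrees}, none of these numbers is a degree of $\SU(n)$. In all cases $|\operatorname{Out}L|\le12$.

\section{Non-Kac representations with irreducible adjoint}\label{sec:ineq}

In this section $u$ and $v$ are representations of dimension $n\ge2$ of an arbitrary compact quantum group, and
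$$
\bar uu\cong v\bar v\cong\un+A\quad\text{with }A\text{ irreducible}.
$$
Then $\|uv\|^2=2$, so $uv=S+\Lambda$ for inequivalent irreducibles. We name them so that $d(S)\ge d(\Lambda)$, and denote the projections onto them by $P_S$ and $P_\Lambda$. Put $\delta=d(u)=d(v)$ and $J=P_S-P_\Lambda$. The following computation is familiar from skein theory, cf.~\cite{KW,BJ}.

\begin{lemma}\label{lem:R}
There is $R\in\End(uv)$, with both partial traces equal to a scalar $\theta\ne0$, such that one of the following holds:
\begin{itemize}
\item[(a)] $R$ and $\FF(R)$ are unitary;
\item[(b)] $R=qP_S-q^{-1}P_\Lambda$ with $q>1$, $\FF(R)^{-1}=\FF(R^{-1})^*$, $\theta>0$ and $\theta-\theta^{-1}=(q-q^{-1})\delta$.
\end{itemize}
If $d(S)-d(\Lambda)=\delta$, then {\rm(a)} holds with $R=J$ and $\theta=1$.
\end{lemma}

\begin{proof}
We have $\FF(1)=\delta E_0$, where $E_0$ is a partial isometry between the trivial summands. Put $\sigma=\Tr_q(J)/\delta\in[0,\delta)$. Then $\FF(J)=\sigma E_0+k^{-1}E_1$, where $E_1$ is a partial isometry between the copies of $A$ and $k>0$ is determined by $\delta^2=\sigma^2+k^{-2}(\delta^2-1)$.

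Let $z=2\sqrt{k^2-1}$ and $R=kJ+z/2$. Then $R^{-1}=kJ-z/2$ and
$$
\FF(R^{\pm1})=\theta_\pm E_0+E_1,\qquad \theta_\pm=k\sigma\pm z\delta/2,\qquad\theta_+\theta_-=1.
$$
The partial traces of $R$ equal $\theta=\theta_+$. We get (a) for $k\le1$, and (b) with $q=k+z/2$ for $k>1$.
\end{proof}

\begin{theorem}\label{thm:ineq}
Assume that $\rho_u$ and $\rho_v$ have the same eigenvalues $\rho_1\le\dots\le\rho_n$, not all equal to~$1$. Then case {\rm(b)} holds and
$$
\dim\Lambda\le\frac{n(n-1)}2 .
$$
If equality holds, then $\rho_i=q^{2i-n-1}$, $\theta=q^n$, and $R=R_{q,\omega}$ for some $\omega$ in orthonormal eigenbases of $\rho_u$ and $\rho_v$.
\end{theorem}

\begin{proof}
Write $R(e_i\otimes e_j)=\sum_{k,l}R^{kl}_{ij}e_k\otimes e_l$ and $r_{ij}=R^{ij}_{ij}$. The partial traces give
\begin{equation}\label{eq:ptr}
\sum_j\rho_jr_{ij}=\sum_i\rho_i^{-1}r_{ij}=\theta .
\end{equation}
Only quadruples $(i,j,k,l)$ with $\rho_i\rho_j=\rho_k\rho_l$ occur in $R$. For these we put
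$$
t=\frac{\rho_j}{\rho_k}=\frac{\rho_l}{\rho_i},\qquad p=\frac{\rho_k}{\rho_i}=\frac{\rho_j}{\rho_l}.
$$
Then $\FF(R)(\bar e_k\otimes e_i)=\sum_{j,l}t^{1/2}R^{kl}_{ij}\,e_l\otimes\bar e_j$. Let $m=|R^{kl}_{ij}|^2$ in case (a), and $m=R^{kl}_{ij}\,\overline{(R^{-1})^{kl}_{ij}}$ in case (b). In both cases
$$
\sum_{k,l}m=\sum_{i,j}m=\sum_{j,l}tm=\sum_{i,k}tm=1 .
$$
Hence, for every function of the form $\Phi=f_1(i,j)+f_2(k,l)+tf_3(i,k)+tf_4(j,l)$,
\begin{equation}\label{eq:test}
\sum_{i,j,k,l}\Phi\,m=\sum_{i,j}\Phi(i,j,j,i).
\end{equation}
The function $t\log t-t+1$ has this form, and it is positive except at $t=1$. Therefore
\begin{equation}\label{eq:jensen}
\text{if }m\ge0,\text{ then }t=1\text{ on the support of }m.
\end{equation}

In case (a) this gives $r_{ij}=0$ whenever $\rho_i\ne\rho_j$. Summing~\eqref{eq:ptr} over the eigenspace of an eigenvalue $y$, we find $y=y^{-1}$. This contradicts the hypothesis, so case (b) holds. Put $z=q-q^{-1}$. Since $R^{-1}=R-z$, we have $m\ge0$ except possibly for $(k,l)=(i,j)$, where $m=r_{ij}(r_{ij}-z)$.

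\smallskip

Consider the weights
$$
w_{ij}=\frac{\rho_j}{\rho_i}-1\qquad\text{and}\qquad w_{ij}=\frac{\rho_j}{\rho_i}(\varphi_j-\varphi_i),
$$
where $\varphi_i$ is a nondecreasing function of $\rho_i$. For them $(w_{ij}-w_{kl})/t$ equals $p-p^{-1}$ and $p(\varphi_j-\varphi_i)-p^{-1}(\varphi_l-\varphi_k)$, respectively. Since $p$ is a function of $(i,k)$, and also of $(j,l)$, identity~\eqref{eq:test} applies to
$$
\Phi=|w_{ij}|+|w_{kl}|-\sgn(p-1)(w_{ij}-w_{kl})\ge0 .
$$
We have $\Phi(i,j,j,i)=0$ and $\Phi(i,j,i,j)=2|w_{ij}|$. Therefore $\sum|w_{ij}|r_{ij}(z-r_{ij})\ge0$. Let $r^0_{ij}=z$ if $\rho_i<\rho_j$, and $r^0_{ij}=0$ otherwise. Then the last inequality reads
\begin{equation}\label{eq:w}
\sum_{i,j}w_{ij}r_{ij}\le\sum_{i,j}w_{ij}r^0_{ij}-\frac1z\sum_{i,j}|w_{ij}|(r_{ij}-r^0_{ij})^2 .
\end{equation}

Let $y_1<\dots<y_h$ be the distinct eigenvalues, and $N_1,\dots,N_h$ their multiplicities. For $0\le a\le h$ put
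$$
\alpha_a=\theta-z\sum_{b>a}N_by_b,\qquad\beta_a=\theta-z\sum_{b\le a}N_by_b^{-1}.
$$
Both numbers are at least $\theta-z\delta=\theta^{-1}$. Take for $\varphi$ the indicator function of $\{y_b:b>a\}$. Then~\eqref{eq:ptr} and~\eqref{eq:w} give
$$
\theta\sum_{b>a}N_b(y_b-y_b^{-1})\le z\Big(\sum_{b>a}N_by_b\Big)\Big(\sum_{b\le a}N_by_b^{-1}\Big).
$$
As $\theta^2-z\theta\delta=1$, this says that $\alpha_a\beta_a\ge1$.

Put $\xi_a=y_a\beta_{a-1}$, $\eta_a=\alpha_a/y_a$ and $s_a=(\xi_a+\eta_a)/2$. Then $(\xi_a-zN_a)\eta_a\ge1$ and $\xi_a(\eta_a-zN_a)\ge1$. Adding these and using $\xi_a\eta_a\le s_a^2$, we get $s_a^2-zN_as_a\ge1$. Hence
\begin{equation}\label{eq:s}
s_a\ge\frac{zN_a}2+\sqrt{1+\frac{z^2N_a^2}4}\ge q+\frac{z(N_a-1)}2,
\end{equation}
with equality only if $N_a=1$ and $\xi_a=\eta_a=q$.

Observe that $\sum_aN_a\xi_a$ and $\sum_aN_a\eta_a$ are both equal to $\theta\delta-z\sum_{\rho_i<\rho_j}\rho_j/\rho_i$. Applying~\eqref{eq:w} to the first weight, we obtain for the ordinary trace
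$$
\Tr R=\sum_{i,j}r_{ij}\ge\theta\delta-z\sum_{\rho_i<\rho_j}\Big(\frac{\rho_j}{\rho_i}-1\Big)
=\sum_aN_as_a+z\binom n2-z\sum_a\binom{N_a}2\ge nq+z\binom n2 .
$$
Since $\Tr R=qn^2-(q+q^{-1})\dim\Lambda$, this is the required inequality.

\smallskip

Assume that equality holds. By~\eqref{eq:s} the spectrum is simple, $\rho_a\beta_{a-1}=q$ and $\rho_a\beta_a=q^{-1}$. So $\rho_{a+1}=q^2\rho_a$, which determines the $\rho_a$, and $\theta=\beta_0=q^n$. By~\eqref{eq:w} we have $r_{ij}=r^0_{ij}$ for $i\ne j$, and then $r_{ii}=\eta_i=q$ by~\eqref{eq:ptr}. In particular $m\ge0$. By~\eqref{eq:jensen}, the only other nonzero entries of $R$ are the $R^{ji}_{ij}$. They have modulus one because $\sum_{k,l}m=1$.
\end{proof}

\section{Factorization of tensor functors through finite groups}\label{sec:jordan}

A closed subgroup of $K=\PU(n)$ that acts irreducibly on $\sln$ is either finite or equal to $K$. This observation is known as Larsen's alternative. We need a version of it for tensor functors that are not assumed to respect any braiding. The proof is modelled on the classical arguments of Jordan and Zassenhaus about elements close to the identity.

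\begin{theorem}\label{thm:jordan}
Let $F$ be a dimension-preserving unitary tensor functor from $\Rep K$ to a rigid C$^*$-tensor category with simple unit, such that $A=F(\sln)$ is simple. If $F$ is not full, then it factors through a unitary tensor functor $E$ on $\Rep H$ for a finite subgroup $H\subset K$. Moreover, either $E$ is full or $H$ has a nontrivial normal subgroup of index at least $(n^2-1)^2$.
\end{theorem}

\begin{proof}
Choose a minimal closed subgroup $H$ such that $F$ factors through a unitary tensor functor $E$ on $\Rep H$. Let $\B$ be the algebra of $E$ from Section~\ref{ssec:YD}, and let $\B_e\subset\B$ be the subalgebra on which $\C[H]$ acts by the counit. It is central by~\eqref{eq:bc}, hence of the form $\C[H/H_1]$. By minimality $\B_e=\C$. As $A$ is simple, $H$ is finite or equal to $K$.

Suppose that $H$ is finite. Then $\rhd$ is a grading of the $*$-algebra $\B$ by $H$. Since $\B_e=\C$, every nonzero component is spanned by a unitary, and the support is a normal subgroup $N$. If $N$ is trivial, then $E$ is full. The image of the regular representation contains $\un$ with multiplicity $\dim\B=|N|$. Since the regular representation is absorbing, this image contains $A$ with multiplicity $(n^2-1)|N|$. Thus $|H|\ge(n^2-1)^2|N|$.

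\smallskip

It remains to rule out the case $H=K$, $\B\ne\C$. Let $U$ be a nontrivial irreducible representation of $K$ and $T\in\Hom(\un,F(U))$. Then $\tau(w_{kl}\rhd(\bar\xi\otimes T))$ is a linear combination of right traces of morphisms $F(s)(\iota\otimes T)$ with $s\in\Hom(W\otimes U,W)$. Since $F$ preserves dimensions, these equal the left traces, which vanish because $\Hom(U,\un)=0$. So $\tau(f\rhd a)=f(e)\tau(a)$. By~\eqref{eq:YD}, $\rhd$ extends to a representation of $C(K)$ on $L^2(\B,\tau)$.

Class functions preserve the isotypic components of $\B$, which are finite dimensional. So $\ker\tau$ is an orthogonal sum of nontrivial irreducible $K$-modules, each supported on a single conjugacy class $C$. We call these modules \emph{multiplets}. For a multiplet, let $\lambda$ be the length of its highest weight and $\varepsilon$ the distance from $C$ to $e$ in a bi-invariant Riemannian metric. Choose an orthogonal basis $(x_i)$ of vectors of equal length with $\sum_ix_i^*x_i=1$.

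We have $\varepsilon>0$, because $\B_e=\C$. There are infinitely many multiplets, because nontrivial conjugacy classes in $K$ are infinite.

\smallskip
\emph{Claim 1. There are $M,c>0$ such that $\varepsilon\lambda^M\ge c$ for all multiplets.}

Let $(X_k)$ be an orthonormal basis of the Lie algebra $\mathfrak k$. Let $y=\sum_ky_kX_k\colon K\to\mathfrak k$ be the orthogonal projection of $\operatorname{Ad}g$ onto $\operatorname{ad}\mathfrak k$. This is an equivariant regular map with $y(\exp X)=X+O(|X|^2)$. Let $w$ be the representation by which the $x_i$ transform, and put
$$
x_i^k=\sum_jdw(X_k)_{ij}x_j,\qquad y_i^k=y_k\rhd x_i .
$$
Write $\approx$ for equality up to an error whose $L^2$-norm is at most $\varepsilon^2$ times a fixed polynomial in $\lambda$. On $C$ we have $w=1+\sum_ky_k\,dw(X_k)+O(\lambda^2\varepsilon^2)$. Also $\|x_i\|\le1$, and $y^k_i$ is supported on $C$ and has $L^2$-norm $O(\varepsilon)$. So~\eqref{eq:bc} gives
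$$
x_jx_i-x_ix_j\approx\sum_ky_i^kx_j^k\approx\sum_kx_j^ky_i^k .
$$
The left side is antisymmetric in $i,j$. Hence $z_{ij}=\sum_k(y_i^kx_j^k+x_i^ky_j^k)\approx0$.

On the other hand, consider the three families
$$
\sum_i(y^k_i)^*y_i^l,\qquad\sum_i(y_i^k)^*x_i^l,\qquad\sum_i(x_i^k)^*x_i^l .
$$
Each defines an equivariant map $\sln\otimes\sln\to\B$. The space of such maps is $\Hom(\un,A\otimes A)\cong\C$. So the families equal $\delta_{kl}$ times scalars $c_1,c_2,c_3$, and
$$
\sum_{i,j}z_{ij}^*z_{ij}=2(c_1c_3+|c_2|^2)\dim K .
$$
Here $c_1\dim K=|y(g)|^2$ for $g\in C$, and $c_3\dim K$ is the Casimir eigenvalue of $w$. For small $\varepsilon$ the right side is therefore at least a constant times $\varepsilon^2$. Comparing with $z_{ij}\approx0$ proves the claim.

\smallskip
\emph{Claim 2. For every $\eta\in(0,1)$ there is $D_\eta$ such that, for any multiplet of dimension $D>D_\eta$, there is another multiplet with $\lambda'\le2\lambda$ and $\varepsilon'\le\eta\varepsilon$.}

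Let $\sigma$ and $\mu$ be the sums of the spectral measures of the vectors $x_i$ and $x_i^*x_j$, respectively. Both are probability measures. For a representation $W$ with coefficients $w_{kl}$ and character $\chi$, put $b_{kl}=\sum_j(w_{kl}\rhd x_j)x_j^*$. By~\eqref{eq:YD},
$$
\int\chi\,d\mu=\sum_{k,l}\tau(b_{kl}^*b_{kl})\ge\sum_{k,l}|\tau(b_{kl})|^2=\iint\chi(g^{-1}h)\,d\sigma(g)\,d\sigma(h).
$$
This inequality extends to continuous positive definite class functions. Apply it to $g\mapsto\vol(B_r\cap gB_r)/\vol B_r$, where $B_r$ is the ball of radius $r=\eta\varepsilon/2$ around $e$. The Cauchy--Schwarz inequality gives
$$
\mu(B_{2r})\ge\frac1{\vol B_r}\Big\|\int1_{gB_r}\,d\sigma(g)\Big\|_2^2\ge\frac{\vol B_r}{\vol B_{r+\varepsilon}}\ge\frac1{D_\eta}
$$
for a constant $D_\eta$ independent of $\varepsilon$. Since $\B_e=\C$, we have $\mu(\{e\})=\sum_{i,j}|\tau(x_i^*x_j)|^2=1/D$. So for $D>D_\eta$ some $x_i^*x_j$ has a nonzero component in a multiplet supported in $B_{2r}$. This proves the claim.

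\smallskip

Fix $\eta=2^{-M-1}$. Only finitely many multiplets have dimension at most $D_\eta$, and they all have $\varepsilon\ge\varepsilon_0$ for some $\varepsilon_0>0$. Claim~2, applied with a smaller constant in place of $\eta$ to a multiplet of large dimension, gives a multiplet with $\varepsilon<\varepsilon_0$. From there on Claim~2 can be iterated indefinitely, and $\varepsilon\lambda^M$ is at least halved at each step. This contradicts Claim~1.
\end{proof}

\section{Compact quantum groups with the degrees of $\SU(n)$}\label{sec:fusion}

\begin{theorem}\label{thm:fusion}
Let $G$ be a compact quantum group with the degrees of $\SU(n)$, $n\ge2$. Then there is a dimension-preserving bijection $W\mapsto u_W$ from $\Irr\SU(n)$ to $\Irr G$, extended additively, for which one of the following holds.
\begin{itemize}
\item[(i)] $u_Wu_{W'}\cong u_{W\otimes W'}$ for all $W,W'$. That is, $G$ is of $\SU(n)$-type.
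\item[(ii)] $n\ge4$ is even, $u_Wu_{W'}\cong u_{W\otimes W'}$ if $-1$ acts on $W$ as $1$, and $u_Wu_{W'}\cong u_{W\otimes\overline{W'}}$ if it acts as $-1$.
\end{itemize}
\end{theorem}

For $n=2$, let $u_k$ be the irreducible representation of dimension $k$. By induction and reciprocity, for $k\ge2$ the product $u_2u_k$ contains $u_{k-1}$ once and contains no $u_j$ with $j<k-1$. The complement has dimension $k+1$, so it is $u_{k+1}$. This proves the theorem for $n=2$. In the rest of the section $n\ge3$.

\subsection{The braid relation}\label{ssec:braid}

Let $u$ be one of the two irreducible representations of dimension $n$, and let $v$ be the one not equivalent to $\bar u$. Either $v=u$, or $u$ and $v$ are inequivalent and self-conjugate. We refer to the latter as the \emph{self-conjugate case}.

Let $A$ be the irreducible representation of dimension $n^2-1$. By Proposition~\ref{prop:square}, $w\bar w\cong\un+A$ for both $n$-dimensional irreducibles $w$, and
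$$
uv=S+\Lambda,\qquad vu=S'+\Lambda',
$$
where the summands are irreducible of dimensions $n(n+1)/2$ and $n(n-1)/2$. Let $R\in\End(uv)$ and $R'\in\End(vu)$ be given by Lemma~\ref{lem:R}.

If $u$ is of Kac type, then so is $v$. In this case $R$ and $R'$ are the symmetries $J$ and $J'$, and we put $q=1$.

Otherwise Theorem~\ref{thm:ineq} applies. Indeed, in the self-conjugate case $(\Tr\rho_u^s)^2=1+\Tr\rho_A^s=(\Tr\rho_v^s)^2$ for all real $s$, so the spectra of $\rho_u$ and $\rho_v$ agree. Thus $R=R_{q,\omega}$ and $R'=R_{q,\omega'}$ with the same $q>1$.

\begin{proposition}\label{prop:braid}
The operators $R$ and $R'$ satisfy the braid relation on $uvu$ and on $vuv$.
\end{proposition}

\begin{proof}
For $q=1$ this is Proposition~\ref{prop:cube}. Let $q>1$, and put $D=R_{12}R'_{23}R_{12}-R'_{23}R_{12}R'_{23}$.

On the span of the permutations of $e_i\otimes e_i\otimes e_j$ the phases can be removed by rescaling the basis vectors, so $D$ vanishes there. Hence the partial trace of $D^*D$ over the last leg kills $e_i\otimes e_i\in S$. By irreducibility it kills $S$, so $D=0$ on $Su$. Similarly $D=0$ on $uS'$. On the orthogonal complement of these two subspaces both $R_{12}$ and $R'_{23}$ equal $-q^{-1}$, so $D=0$ there as well.
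\end{proof}

Consider the C$^*$-tensor category of $2\times2$ matrices over $\Rep G$, with rows and columns indexed by $\Z/2\Z$. Lemma~\ref{lem:skein} applies to
$$
\mathbf u=\begin{pmatrix}0&u\\v&0\end{pmatrix}\qquad\text{and}\qquad\diag(R,R').
$$
Let $W$ be a representation of $\rU_q(n)$ with central character $|W|\in\Z$. Its image has a single nonzero entry $W_i$ in the $i$th row, and
\begin{equation}\label{eq:rows}
(W\otimes W')_i\cong W_i\,W'_{i+|W|},\qquad\overline{W_i}\cong(\bar W)_{i+|W|}.
\end{equation}
In particular, $W\mapsto W_0$ and $W\mapsto W_1$ are unitary tensor functors $\Rep\PU_q(n)\to\Rep G$.

By coamenability, these two functors cannot decrease classical dimensions~\cite[Section~2.7]{NT}. They preserve the dimensions of the powers of $V\otimes\bar V$, so they preserve all classical dimensions. Considering $W\otimes\bar W$, we get $\dim W_i=\dim W$ for every $W$.

\subsection{Irreducibility}

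\begin{proposition}\label{prop:full}
Both functors $\Rep\PU_q(n)\to\Rep G$ are full.
\end{proposition}

\begin{proof}
Let first $q>1$. By symmetry it suffices to show that $W_1$ has no invariant vector $T\ne0$ when $W$ is irreducible and nontrivial. The braiding gives intertwiners
$$
c\colon uW_1\to W_0u,\qquad c'\colon W_0u\to uW_1 .
$$
They are composed of the operators $R^{\pm1}$, $R'^{\pm1}$ and their rotations. By the formula for $R_{q,\omega}$, each such crossing weakly increases the index on the overcrossing strand and weakly decreases it on the undercrossing one. So $c$ and $c'$ are triangular in the leg $u$.

The map $\xi\mapsto c(\xi\otimes T)$ defines an intertwiner $u\bar u\to W_0$. By triangularity it kills $e_n\otimes\bar e_1\in A$, so it kills $A$. This means that $c(\xi\otimes T)=T'\otimes\xi$ for an invariant vector $T'$. In the same way $c'(T'\otimes\xi)=\xi\otimes T''$.

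Now $c'c$ is the image of the double braiding $M\in\End(V\otimes W)$. The normalized partial trace of $M$ over $V$ is a scalar $\mu$, so $T''=\mu T$. The partial trace of $(M-\mu)^*(M-\mu)$ is then a scalar that kills $T$. Hence $M=\mu$. But $V\otimes W$ is reducible, and $M$ acts on its summands by distinct powers of $q$. This is a contradiction.

\smallskip

Let now $q=1$, and suppose that one of the functors is not full. Take $H$ and $E$ from Theorem~\ref{thm:jordan} and apply Theorem~\ref{thm:GT}.

In case (ii), nontrivial normal subgroups of $H$ have index at most $12$, so $E$ is full. Then $H$ has no nontrivial one-dimensional representations, whence $H=L$. All degrees of $L$ are then degrees of $\SU(n)$, contrary to the table.

In case (i), $H$ permutes the $n^2-1$ lines in $\sln$ given by the nontrivial elements of $P$. The corresponding permutation representation $\un+\Pi$ is contained in $\End(\sln)$. Since $A$ is irreducible, $E(\Pi)$ has no invariant vectors. So the dimension of every subrepresentation of $\Pi$ is a sum of degrees strictly between $1$ and $n^2-1$.

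As $n\ne6$, these degrees are divisible by $n/\gcd(n,2)$. Since $\dim\Pi=n^2-2$, we get $n=4$. But the permutation representation of $\mathrm{Sp}_4(2)\cong S_6$ on the $15$ nonzero vectors has a subrepresentation of dimension $5$, and $5$ is not a sum of the numbers $4,6,10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fusion}]
By Proposition~\ref{prop:full} and~\eqref{eq:rows}, $W_i$ is irreducible whenever $W$ is. The only one-dimensional representation of $G$ is $\un$. So for irreducible $W,W'$ we have $W_0\cong W'_0$ if and only if $\bar W\otimes W'$ has a one-dimensional summand, that is, $W$ and $W'$ differ by a power of the determinant. Thus $u_W=W_0$ defines a dimension-preserving injection $\Irr\SU(n)\to\Irr G$. It is a bijection because $G$ has the degrees of $\SU(n)$.

If $v=u$, then $W_1=W_0$ and~\eqref{eq:rows} gives (i). In the self-conjugate case $n$ is even, since for odd $n$ we would get $u\cong(V\otimes\det)_0\cong(\det\otimes V)_0\cong v$. Exchanging the indices $0$ and $1$ takes $\mathbf u$ to $\bar{\mathbf u}$. It also takes the image of the braiding of $V$ to that of $\bar V$, as these operators are determined by their eigenvalues and the dimensions of the eigenspaces. Hence $W_1\cong(\bar W)_0$, and~\eqref{eq:rows} gives (ii).
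\end{proof}

\section{Classification in the non-Kac case}\label{sec:class}

Let $n\ge4$ be even, $q>1$ and $\epsilon,\epsilon'\in\{\pm1\}$. Put $i^*=n+1-i$, $\rho_i=q^{2i-n-1}$ and
$$
t_\epsilon=\sum_{i\le n/2}\rho_i^{1/2}e_i\otimes e_{i^*}+\epsilon\sum_{i>n/2}\rho_i^{1/2}e_i\otimes e_{i^*}.
$$
Let $\omega$ be an admissible matrix such that
\begin{equation}\label{eq:sym}
\omega_{i^*j^*}=\begin{cases}\omega_{ij},&\text{if }i,j\le n/2\text{ or }i,j>n/2,\\ \epsilon\epsilon'\omega_{ij},&\text{otherwise}.\end{cases}
\end{equation}
We denote by $\SU^{\epsilon,\epsilon'}_{q,\omega}(n)$ the universal compact quantum group with two representations $u,v$ on $\C^n$ such that
\begin{equation}\label{eq:pres}
\begin{gathered}
t_\epsilon\in\Hom(\un,uu),\qquad t_{\epsilon'}\in\Hom(\un,vv),\qquad R_{q,\omega}\in\End(uv)\cap\End(vu),\\
\nu\in\Hom(\un,(uv)^{n/2})\cap\Hom(\un,(vu)^{n/2}).
\end{gathered}
\end{equation}

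\begin{theorem}\label{thm:main}
Let $n\ge2$. A non-Kac compact quantum group has the degrees of $\SU(n)$ if and only if it is isomorphic to one of the following:
\begin{itemize}
\item[(i)] $\SU_{q,\omega}(n)$, with $q>1$ and $\omega$ admissible;
\item[(ii)] $\SU^{\epsilon,\epsilon'}_{q,\omega}(n)$, with $n\ge4$ even, $q>1$, and $\omega$ admissible and satisfying~\eqref{eq:sym}.
\end{itemize}
The two families are disjoint. The isomorphisms within {\rm(i)} are those of~\cite[Theorem~5.2]{NY1}. Two quantum groups in {\rm(ii)}, with matrices $\omega$ and $\tilde\omega$, are isomorphic if and only if they have the same $q$, the same unordered pair $\{\epsilon,\epsilon'\}$, and $\tilde\omega_{ij}=\eta_i\eta_j\omega_{ij}$ for some signs $\eta_i$ such that $\eta_i\eta_{i^*}$ does not depend on $i$.
\end{theorem}

\begin{proof}
We begin with a computation. Let $t=\sum_if_i\rho_i^{1/2}e_i\otimes e_{i^*}$ with $f_i\in\T$, and define $t'$ similarly using $f'_i$. Comparing coefficients, we see that $R_{q,\omega}\otimes\iota\otimes\iota$ and $\iota\otimes\iota\otimes R_{q,\omega}$ agree on $(\iota\otimes t'\otimes\iota)t$ if and only if
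\begin{equation}\label{eq:rot}
\omega_{i^*j^*}=\omega_{ij}\,\phi_i/\phi_j,\qquad\text{where }\phi_i=f_i/f_i'.
\end{equation}
So~\eqref{eq:sym} says that $R_{q,\omega}$ is its own transpose with respect to $t_\epsilon$ and $t_{\epsilon'}$.

\smallskip

Let us show that $\mathcal A=\C[\SU^{\epsilon,\epsilon'}_{q,\omega}(n)]$ and $\mathcal H=\C[\SU_{q,\omega}(n)]$ are isomorphic as coalgebras. Since $n$ is even, $\Z/2\Z$ acts on both algebras by changing the signs of the generators. The crossed product $\mathcal A\rtimes\Z/2\Z$ is generated by complementary projections $p_0,p_1$ and the entries of $u_i=p_iu=up_{i+1}$ and $v_i=p_iv=vp_{i+1}$. Its relations are those of $\mathcal A$ multiplied on the left by $p_0$ and by $p_1$.

The relations involving $t_\epsilon$ and $t_{\epsilon'}$ express $u_1$ and $v_0$ as the conjugates of $u_0$ and $v_1$. Eliminate these generators. Their unitarity becomes the unitarity of the conjugates of $u_0$ and $v_1$ formed using $\diag(\rho_i)$. By~\eqref{eq:sym}, the $R$-relations for $u_1,v_0$ are the transposes of those for $u_0,v_1$. The same holds for the relations involving $\nu$, because $\C\nu$ is determined by $R_{q,\omega}$.

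What remains is a presentation of $\mathcal H\rtimes\Z/2\Z$, with $p_0w=u_0$ and $p_1w=v_1$. We obtain a linear isomorphism $\mathcal H\cong p_0\mathcal H\cong p_0\mathcal A\cong\mathcal A$. It maps the matrix coefficients of $w^k$ to those of the alternating word $uvu\cdots$ of length $k$. The former span $\mathcal H$, so this is an isomorphism of coalgebras.

In particular $u$ is irreducible and self-conjugate, with $\rho_u=\diag(\rho_i)$. So the quantum groups in (ii) are non-Kac and are not of $\SU(n)$-type.

\smallskip

Conversely, let $G$ be non-Kac with the degrees of $\SU(n)$. If $G$ is of $\SU(n)$-type, it belongs to (i) by~\cite{NY1}. Otherwise we are in the self-conjugate case of Section~\ref{sec:fusion}, and $n$ is even. Since $u$ and $v$ generate $\Rep G$, we have $q>1$, $R=R_{q,\omega}$ and $R'=R_{q,\omega'}$.

The braid relation applied to $e_k\otimes e_j\otimes e_i$ with $k>j>i$ gives $\omega_{kj}\omega'_{ki}\omega_{ji}=\omega'_{kj}\omega_{ki}\omega'_{ji}$. Hence $\omega_{ij}/\omega'_{ij}=c_i^2/c_j^2$ for some $c_i\in\T$. Rescaling the basis of $v$ by the $c_i$, we arrange that $\omega'=\omega$.

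The invariant vectors of $uu$ and $vv$ are multiples of standard solutions and are fixed by $\rho\otimes\rho$. So they have the form $t$ and $t'$ above. Since $(t^*\otimes\iota)(\iota\otimes t)$ is scalar, $f_{i^*}=\epsilon f_i$ for a sign $\epsilon$. Similarly $f'_{i^*}=\epsilon'f'_i$.

The transpose of $R$ is $R'$, so~\eqref{eq:rot} holds. Applying it twice, we see that $\phi_i\phi_{i^*}=\epsilon\epsilon'\phi_i^2$ is constant. Multiplying $t'$ by a scalar we get $\phi_i=\pm1$. A simultaneous rescaling of the two bases does not change $\omega$ and makes $t=t_\epsilon$. Changing the signs of some basis vectors of $v$ then makes $t'=t_{\epsilon'}$ and preserves the equality $\omega'=\omega$. Now~\eqref{eq:rot} is~\eqref{eq:sym}.

The vector $\nu$ spans one-dimensional subrepresentations of $(uv)^{n/2}$ and $(vu)^{n/2}$, so it is invariant for both. Then $(\iota\otimes\nu^*)(\nu\otimes\iota)\in\End(u)=\C$, so $\omega$ is admissible. Thus~\eqref{eq:pres} holds, and we have a surjection $\mathcal A\to\C[G]$. The irreducible representations of both quantum groups are cut out of the words $uvu\cdots$ by the same idempotents of the Hecke algebras, with the same equivalences. Hence the surjection is an isomorphism.

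\smallskip

Finally, consider an isomorphism between two members of (ii). It respects the pair of $n$-dimensional irreducible representations. As~\eqref{eq:pres} is symmetric in $(u,\epsilon)$ and $(v,\epsilon')$, we may assume that it respects each of them, up to unitaries.

These unitaries intertwine the Woronowicz characters. So the values of $q$ agree, and up to scalars the unitaries are $\diag(c_i)$ and $\diag(c_i\eta_i)$ with $\eta_1=1$. Comparing the $R$-matrices on $uv$ and $vu$ gives
$$
\tilde\omega_{ij}=\omega_{ij}\eta_i/\eta_j=\omega_{ij}\eta_j/\eta_i,
$$
so $\eta_i=\pm1$. Comparing the invariant vectors shows that the signs $\epsilon,\epsilon'$ are preserved and that $\eta_i\eta_{i^*}$ is constant. Conversely, such signs define an isomorphism with $c_i=1$.
\end{proof}

\begin{remark}
For $\epsilon=\epsilon'$ one can take $\omega_{ij}=1$. For $\epsilon\ne\epsilon'$, taking the product of~\eqref{eq:sym} over $j$ shows that $4$ divides $n$. In that case $\omega_{ij}=\zeta_i/\zeta_j$ is a solution, where $\zeta_i=1$ for $i\le n/2$ and $\zeta_i=\sqrt{-1}$ otherwise.
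\end{remark}

\begin{remark}
The multiplicities of the degrees cannot be ignored. By Weyl's formula, the set of degrees of $\SU(n)$ is stable under multiplication by $2^{n(n-1)/2}$. So the product of $\SU_q(n)$ with an extraspecial group of order $2^{1+n(n-1)}$ has the same set of degrees as $\SU(n)$.
\end{remark}

\appendix
\section{Decomposition of small tensor products}

Throughout the appendix $n\ge3$, $G$ has the degrees of $\SU(n)$, and $u$, $v$, $A$ are as in Section~\ref{ssec:braid}. In a decomposition, a number $d$ stands for an irreducible representation of dimension $d$, and $(d)$ for an arbitrary one. Constituents are counted with multiplicity.

\subsection{The degrees}\label{ssec:degrees}

Put
$$
l=\binom n2,\quad s=\binom{n+1}2,\quad e=n^2-1,\quad a=\binom n3,\quad b=a+n^2,\quad c=\frac{ne}3,
$$
$$
x=nl-n=(n-2)s,\qquad y=ns-n.
$$
For $n\ge8$, the irreducible representations of $\SU(n)$ of dimension less than $\binom{n+3}4$ are, up to conjugation, among the exterior powers and the representations with highest weights
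$$
2\varpi_1,\quad\varpi_1+\varpi_{n-1},\quad3\varpi_1,\quad\varpi_1+\varpi_2,\quad\varpi_1+\varpi_{n-2},\quad2\varpi_1+\varpi_{n-1}.
$$
The latter have dimensions $s,e,b,c,x,y$.

Indeed, the dimension grows when a fundamental weight is added. Up to conjugation, the minimal weights not listed are the remaining $\varpi_i+\varpi_j$, of dimension $\frac{j-i+1}{n+1}\binom{n+1}i\binom{n+1}{j+1}$ for $i\le j$, together with
$$
2\varpi_1+\varpi_2,\quad2\varpi_1+\varpi_{n-2},\quad\varpi_1+\varpi_2+\varpi_{n-1},\quad4\varpi_1,\quad3\varpi_1+\varpi_{n-1},\quad2\varpi_1+2\varpi_{n-1}.
$$
Weyl's formula gives at least $\binom{n+3}4$ for each of them.

We have $ns<\binom{n+3}4$. The binomial coefficients $\binom nk\le ns$ with $4\le k\le n/2$ are:
$$
\begin{array}{c|c|c|c|c|c|c}
n&8&9&10&11&12&13,\dots,18\\ \hline
&70&126&210,\ 252&330,\ 462&495,\ 792,\ 924&\binom n4
\end{array}
$$
For small $n$ the lists of degrees begin as follows, see~\cite{MP}:
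$$
\begin{array}{ll}
n=3:&1,3,6,8,10,15;\\
n=4:&1,4,6,10,15,20,35,36;\\
n=5:&1,5,10,15,24,35,40,45,50,70,75;\\
n=6:&1,6,15,20,21,35,56,70,84,105,120,126,175,189,210;\\
n=7:&1,7,21,28,35,48,84,112,140,189,196;\\
n=8:&1,8,28,36,56,63,70,120,168,216,280,330,336,378,420,504.
\end{array}
$$
The degrees $1$ and $e$ occur once, $n$ and $s$ twice, and $l$ at most twice. The degree $20$ for $n=6$ and the degree $252$ for $n=10$ occur once. The degree $56$ for $n=8$ occurs twice.

\subsection{Products of two representations}

\begin{proposition}\label{prop:square}
We have $w\bar w\cong\un+A$ for every irreducible $w$ of dimension $n$. The product $uv$ is the sum of two irreducibles of dimensions $s$ and $l$.
\end{proposition}

\begin{proof}
The degrees strictly between $1$ and $e$ are divisible by $n/\gcd(n,2)$, except for $20$ when $n=6$. So for the first statement we only have to exclude $n=6$ and $w\bar w=\un+\alpha+\beta$ with $\dim\alpha=15$, $\dim\beta=20$.

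Assume this holds. Since $36$ is not a degree, $\ip{w\bar w}{\bar ww}=\|ww\|^2>1$, so $\bar ww=\un+\alpha'+\beta$. We may assume that $\alpha\subset ww$. This is clear if $w\cong\bar w$. Otherwise $ww=15+21$ if $\alpha\not\cong\alpha'$, and $ww=6+15+15$ with distinct summands if $\alpha\cong\alpha'$. So $ww$ contains one of the self-conjugate representations $\alpha,\alpha'$, and we replace $w$ by $\bar w$ if necessary.

If a $6$-dimensional $w'$ occurs in $\beta w$, then $w'\bar w=\beta+\un+15$, so $w'=w$. Counting modulo $7$, we find that $\beta w=w+\gamma+\gamma'+(84)$, where $\gamma,\gamma'$ are irreducible of dimension $15$ and $(84)$ is $84$ or $4\cdot21$. In particular $A\not\subset\beta w$, and likewise $A\not\subset\beta\bar w$.

Counting modulo $3$, the product $\gamma\bar w$ is $\beta+70$, $\beta+2A$ or $2\beta+A+15$. None of these contains $w$, so $\gamma,\gamma'\not\cong\alpha$. Hence $\gamma\cong\gamma'$, and $\gamma\subset Aw$. Now $Aw$ has no constituents of dimension $1$, $6$ or $20$. So the number of its constituents of dimension $15$ or $120$ is a positive multiple of $7$. But there are at most four of the former, by reciprocity, and at most one of the latter. This proves the first statement.

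\smallskip

It follows that $\|uv\|^2=2$, and $\un\not\subset uv$. Two degrees greater than $1$ with sum $n^2$ are $s$ and $l$, except for $64=8+56$. So assume that $n=8$ and $uv=w+\beta$ with $\dim\beta=56$. By reciprocity $w\not\cong u,v$, whence $v=u$ and $w=\bar u$. Write $\beta\bar u=u+Q$. Then $Au=uA=u+\bar\beta+Q$ and $\dim Q=440$.

For $\dim\alpha\in\{28,36,56\}$ the multiplicity $m_\alpha=\ip{Au}\alpha=\ip{\alpha\bar u}A$ is even, because $63$ is the only odd degree that can occur in $\alpha\bar u$.

Let $\dim\zeta=36$. If $m_\zeta=4$, then $\zeta\bar u=4A+36$ and $\zeta u=4\beta+(64)$, which contradicts $\|\zeta\bar u\|=\|\zeta u\|$. If $m_\zeta=2$ for both such $\zeta$, then $\zeta u=2A+2\beta+(50)$, which is impossible. So $Q$ has at most two constituents of dimension $36$.

Counting modulo $7$ now gives $Q=216+\bar\beta+(168)$, where $(168)$ has no constituents of dimension $36$ or $120$. Its constituents of dimensions $28$ and $56$ have even multiplicities, at most $2$ for the former. So it is either irreducible or $2(28+56)$. Thus $m_\beta=\ip QA=0$, and the pair $(m_{\bar\beta},\|Q\|^2)$ is $(2,3)$ or $(4,14)$. Both contradict $\|Q\|^2+1=\|\beta u\|^2>\ip{\beta u}A^2=m_{\bar\beta}^2$.
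\end{proof}

\subsection{Products of three representations}

Our remaining goal is the following result.

\begin{proposition}\label{prop:cube}
If $u$ is of Kac type, then $J$ and $J'$ satisfy the braid relation on $uvu$ and on $vuv$.
\end{proposition}

By symmetry we only consider $uvu$. Define $X$ and $Y$, of dimensions $x$ and $y$, by
$$
\Lambda\bar v=u+X,\qquad S\bar v=u+Y.
$$
Then $Au=uA=u+X+Y$, and $X,Y$ have no constituents of dimension $1$ or $n$. Since $u\bar u\cong\bar vv$,
\begin{equation}\label{eq:norms}
\|\Lambda u\|^2=1+\|X\|^2,\qquad\|Su\|^2=1+\|Y\|^2,\qquad\ip{\Lambda u}{Su}=1+\ip XY.
\end{equation}
Put $m_\alpha=\ip{Au}\alpha=\ip{\alpha\bar u}A=\ip{\bar\alpha u}A$. A prime denotes the same object with $u$ and $v$ exchanged. Thus $\ip XA=m'_\Lambda$ and $\ip YA=m'_S$. If $v=u$, the primes can be dropped. In the self-conjugate case $S'=\bar S$, $\Lambda'=\bar\Lambda$ and $m_{\bar\alpha}=m_\alpha$. Note also that $\Lambda'\cong\Lambda$ implies $\|X'\|=\|X\|$.

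\begin{lemma}\label{lem:two}
{\rm(i)} $\Lambda u$ and $Su$ have a common subrepresentation of dimension at least $3c/4$.

{\rm(ii)} If $X$ or $Y$ is irreducible, then the braid relation holds.
\end{lemma}

\begin{proof}
Unitarity of $\FF(J)$ means that $(\Tr\otimes\iota)(J(1\otimes T)J)=\Tr(T)1$ for all matrices $T$. Together with the values of the partial traces, this gives $\Tr(J_{12}J'_{23})=\Tr((J_{12}J'_{23})^2)=n$, as for the flip.

Let $P=P_\Lambda\otimes\iota$ and $P'=\iota\otimes P_{\Lambda'}$. Consider the intertwiners $Z=PP'P$ on $\Lambda u$ and $\tilde Z=P^\perp P'^\perp P^\perp$ on $Su$. Their first moments are then the classical ones:
\begin{equation}\label{eq:moments}
\Tr Z^j=a+4^{-j}c,\qquad\Tr\tilde Z^j=b+4^{-j}c\qquad(j=0,1,2).
\end{equation}
The spectral subspace of $Z$ for $(0,1)$ is embedded into $Su$ by $P^\perp P'$. Its dimension is at least $4\Tr Z(1-Z)=3c/4$. This proves (i).

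Since $P$ and $P'$ have equal ranks, the braid relation holds as soon as the spectrum of $Z$ or of $\tilde Z$ is contained in $\{1,1/4\}$. If $Y$ is irreducible, then $\tilde Z$ has at most two eigenvalues. One of them is $1$, as $2ns>n^3$. By~\eqref{eq:moments} the other is $1/4$.

If $X$ is irreducible, then $\Lambda u$ has two summands, of dimensions $d_1\le d_2$, on which $Z$ has eigenvalues $t_1,t_2\in[0,1]$. The mean of $Z$ is $\mu=(n-1)/(2n)$, and its variance is
$$
\frac{d_1}{d_2}(t_1-\mu)^2=\frac ac(1-\mu)^2 .
$$
Hence $d_1\ge a$, and if $d_1=a$, then $t_1=1$ and $t_2=1/4$. By the lists of degrees, $a+c$ is a sum of two degrees greater than $a$ only for $n=3$, and for $n=5$, where $50=15+35$.

For $n=3$ we have $\Lambda\not\cong u,v$, so $\Lambda=\bar u$ and $d_1=1$. For $n=5$ and $d_1=15$, the $t_i$ are irrational, so both summands occur in $Su$. Then $Y=X+(25)$ by~\eqref{eq:norms}. This is impossible, because $Y$ has no constituents of dimension less than $35$, by the first paragraph of Case~1 below.
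\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
We show that $X$ or $Y$ is irreducible. For $n=3$ this is clear, as $x=6$. Call an irreducible representation \emph{small} if its dimension is $l$ or $s$.

\smallskip
\emph{Case 1: $n$ is prime to $6$.} All degrees up to $ns$, other than $1$ and $e$, are divisible by $n$. So $n$ divides $m_\alpha$ for small $\alpha$, and $m_\alpha=0$ because $e>s$. The same holds for $m'_\alpha$. Hence $X$ and $Y$ contain neither small constituents nor $A$.

Suppose that $X$ is reducible. For $n\ge19$ it has at most three constituents, of dimensions $a$, $b$, $c$, with at most one of dimension $c$. This is impossible, because $6a/n\equiv6b/n\equiv2$, $6c/n\equiv-2$ and $6x/n\equiv-6$ modulo $n$. For $n\le17$ the only possibilities are $140=4\cdot35$ for $n=7$ and $1001=286+715$ for $n=13$. In both, $X$ has a constituent $\alpha$ of dimension $a$.

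For prime $n$, an irreducible representation of $\SU(n)$ of dimension prime to $n$ has a weight fixed by an $n$-cycle, so it has weight zero. Unless it is trivial or adjoint, its weights include the roots and the permutations of $(1,1,0,\dots,0,-1,-1)$. For $n=7,13$ its dimension then exceeds $na$. So $n$ divides $m_\alpha$. This contradicts $0<m_\alpha\le n\min(a/e,e/a)$.

\smallskip
\emph{Case 2: $n\equiv4\bmod6$, $n\ne10$.} Let $\dim\alpha=l$. The degrees other than $1$ and $e$ that can accompany $A$ in $\alpha\bar u$ are divisible by $n/2$. Since $ne/2>nl$, we get $m_\alpha=0$.

Modulo $n+1$ we have $y\equiv1$, $a\equiv-1$ and $s,e,b,c,x\equiv0$. So for $n\ge16$ a reducible $Y$ has either at least $n$ constituents of dimension $a$, or, if $n=16$, one of dimension $1820$. The first is too large. The second leaves $340$, which is not a sum of the numbers $136$ and $255$. For $n=4$ all available degrees below $y=36$ are divisible by $5$. Hence $Y$ is irreducible.

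\smallskip
\emph{Case 3: $n\equiv3\bmod6$, $n\ge9$.} Counting modulo $n/3$ gives $m_\alpha,m'_\alpha\in\{0,n/3\}$ for small $\alpha$. If $m'_\Lambda=n/3$, then the rest of $X$ has dimension $a-n$, so it consists of small constituents. This is impossible, since $n$ divides $l$ and $s$ but not $a$. So $m'_\Lambda=0$, and symmetrically $m_{\Lambda'}=0$. Thus $X$ does not contain $A$, and it has at most $n/3$ constituents of dimension $l$ and at most $2n/3$ of dimension $s$.

By these bounds $X$ contains neither $126$ for $n=9$ nor $1365$ for $n=15$, as the remainders $189$ and $195$ cannot be filled. Suppose that $X$ is reducible, with $k_d$ constituents of dimension $d$. Counting modulo $(n+1)/2$ gives $k_l=k_a$. Dividing by $s/3$, we get
$$
3(n-2)=(k_a+2k_c)(n-1)+k_b(n+2)+3k_s .
$$
So $k_a+k_b+2k_c$ is divisible by $3$ and less than $3$. Then $k_s=n-2>2n/3$, a contradiction.

\smallskip
\emph{Case 4: $n\equiv0,2\bmod6$.} Modulo $n-1$ we have $x\equiv-1$ and $s\equiv b\equiv1$, while the other available degrees below $x$ vanish. So a reducible $X$ consists of $n-2$ constituents of dimension $s$. The same holds for $X'$.

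Suppose that both are reducible, and let $B$ be the sum of the two irreducibles of dimension $s$. Then $Bv$ contains each of $\Lambda$ and $A$ at least $n-2$ times, and it has exactly one constituent of dimension $n$. The remaining dimension $2ns-(n-2)(l+e)-n$ is $46$ for $n=6$, is $22$ for $n=8$, and is negative for $n\ge12$. In no case is it a sum of degrees greater than $n$.

Suppose that $X$ is reducible and $X'$ is not. Then we are in the self-conjugate case, with $\Lambda\not\cong\bar\Lambda$. Since $m'_{\bar\Lambda}=m'_\Lambda=0$, the representation $Y'$ has no constituents of dimension $l$. For $\dim\alpha=s$ we have $m_\alpha\le n/2$, so $n/2-2\le m_{S'}\le n/2$. Hence the complement of the copies of $A$ in $Y'$ has dimension $l$, $l+e$ or $l+2e$.

For $n\ge18$ these three numbers are less than $a$ and not divisible by $s$. For $n=6,8,12,14$ they are $(15,50,85)$, $(28,91,154)$, $(66,209,352)$ and $(91,286,481)$. None of them is a sum of degrees other than $1,n,l,e$. So $X$ is irreducible.

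\smallskip
\emph{Case 5: $n=10$.} The degrees up to $550$ are
$$
1,10,45,55,99,120,210,220,252,330,440,540.
$$
Let $D$ be the irreducible of dimension $252$. For small $\alpha$ and irreducible $w$ of dimension $10$, call $\alpha w$ \emph{special} if it contains $A$ or $D$. Counting modulo $5$, a special product is
$$
2A+D,\qquad2A+D+(100)\qquad\text{or}\qquad5A+(55).
$$
By reciprocity $\alpha w$ has at most one constituent of dimension $10$, and none unless $\alpha$ is one of $S,\bar S,\Lambda,\bar\Lambda$.

\emph{Step 1: none of $S,\bar S,\Lambda,\bar\Lambda,A,D$ occurs in $uA$ or $vA$.} The product $\Lambda\bar v$ contains $u$, so it is not special. Hence $m'_\Lambda=m_{\Lambda'}=0$.

Next, $\Lambda u$ is not special. In the self-conjugate case this holds because $\bar\Lambda=\Lambda'$. Suppose that $v=u$ and $\Lambda u=2A+D$. Then $\Lambda\not\cong\bar\Lambda$ and $\|X\|^2=4$. By Lemma~\ref{lem:two}(i) we have $Su=2A+D+(100)$, so $Su$ contains $\Lambda$ or $\bar\Lambda$. As $\ip{uuu}{\bar\Lambda}=\ip{\Lambda u}{\bar u\bar u}=0$, it contains $\Lambda$, that is, $S\subset X$. Then $S\bar u$ is special, so $m_S\ge2$ and $Y$ is $2A+D+(90)$ or $5A+(45)$. Hence $2S\subset X$, contrary to $\|X\|^2=4$.

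By Lemma~\ref{lem:two}(i), $Su$ is not special either. So $m_{\bar\Lambda}=m_{\bar S}=0$, which by symmetry settles the self-conjugate case. If $v=u$, it remains to exclude $m_S>0$. In that event $Y$ has a constituent $\gamma\not\cong\Lambda,\bar\Lambda$ of dimension $45$, which must be self-conjugate. Then $\gamma u=2A+D$, although $S\subset\gamma u$.

\emph{Step 2: if $uA$ has no constituent of dimension $55$, then $X$ is irreducible.} Otherwise, counting modulo $3$, we find that $X=220+220$ and that $Y$ has no constituent of dimension $220$. So $\ip{\Lambda u}{Su}=1$. By Lemma~\ref{lem:two}(i), $\Lambda u$ has a constituent of dimension $330$ or $440$. Its complement $C$ satisfies $\|C\|^2=\|X\|^2\in\{2,4\}$. But the only reducible possibility is $C=10+55+55$, for which $\|C\|^2\in\{3,5\}$.

\emph{Step 3: the remaining case.} Suppose that $uA$ contains an irreducible $\gamma$ of dimension $55$. By Step~1 both $S$ and $\gamma$ are self-conjugate. The product $\gamma v$ contains $m_\gamma\ge2$ constituents equal to $S$ or $\Lambda$.

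If also $\gamma\subset vA$, then $\gamma v=2A+D+S+\Lambda$. So $X$ contains $\gamma$ once, and by parity it contains a self-conjugate irreducible $\gamma_1$ of dimension $45$. By symmetry $\gamma_1\subset X'$. Then $\gamma_1v=2A+D$, although $\Lambda\subset\gamma_1v$.

Hence $\gamma\not\subset vA$, and we are in the self-conjugate case. By Step~2, $X'$ is irreducible. If $\Lambda\cong\bar\Lambda$, then $X$ is irreducible too.

Otherwise $uA$ has no constituents of dimension $45$. By parity $m_\gamma=2$, so $\gamma u=2A+D+45+55$. The summand $45$ is $\Lambda$, because $\bar\Lambda u=v+X'$. Thus $\Lambda u$ contains $\gamma$ exactly once. It has no other constituent of odd dimension: it is not special, and by Step~1
$$
\ip{uvu}{uv}=\ip{vu}{Av}=0,\qquad\ip{uvu}{vu}=\ip{uv}{vA}=0 .
$$
As $\dim\Lambda u=450$ is even, this is a contradiction.
\end{proof}

\end{document}
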